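\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=purple]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\dd}{\partial}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\dfs}{D_4^-}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A length--area proof for spectral networks]{A length--area proof of the Floer-theoretic characterization of spectral networks}
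\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Casals and Nho which characterizes the walls of a spectral network by pseudoholomorphic strips in the adiabatic limit. First, we show that strips converge to $\dfs$-trees by an induction in which a disk is mapped to a rectangle and cut along one vertical and one horizontal segment. No gradient estimate is needed. Second, we identify the signed count of strips across a wall with its BPS index, using continuation maps along arbitrarily short paths. The proof treats exact and non-exact Lagrangians of any rank at once, and it always produces unbroken strips.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This article gives a simpler proof of the Floer-theoretic characterization of spectral networks, due to R.~Casals and Y.~J.~Nho \cite[Theorem 2]{CN}. That theorem is the central result of their work. It says that the walls of a network consist of the points whose cotangent fibers bound pseudoholomorphic strips with the rescaled Lagrangian. We first prove that such strips degenerate to the trees of the network, by cutting them along arcs which Fubini's theorem shows to be short. We then prove that the signed number of strips across a wall is its BPS index.

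\subsection{Scientific context}
Spectral networks and their BPS indices were introduced by Gaiotto, Moore and Neitzke \cite{GMN}. Their relation to Floer theory was established by Nho \cite{Nho} for exact spectral curves of rank two, and by Casals and Nho \cite{CN} for Betti Lagrangians of any rank. The existence of networks is a separate question, treated in \cite[Theorem 1]{CN} and \cite{Kuw}. Here, as in \cite[Theorem 2]{CN}, the network is given.

The degeneration of holomorphic curves to flow trees goes back to Floer \cite{Flo}, Fukaya and Oh \cite{FO} and Ekholm \cite{Ekh}. A general compactness theorem is in \cite{CC}, and recent work on spectral curves \cite{ELPS,HTY} continues in this line. Y.~Li \cite{Li} obtains gradient graphs from calibrated cycles without boundary, by geometric measure theory. The proof in \cite{CN} rests on \cite[Section 5]{Ekh} and \cite{Nho}. It uses slit domains, a subdivision of these domains on which $|\nabla u|=O(\e)$, and geometric boundedness at infinity. It then constructs strips by two arguments, one for the exact case and one for the meromorphic case.

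\subsection{Main result}
Let $L\subset T^*S$ be a Betti Lagrangian over a Riemannian surface $(S,g)$, let $\e L$ be its fiberwise rescaling, and let $J_g$ be the Sasaki almost complex structure. We say that there is a \emph{strip at $x\in S$ in the adiabatic limit} if there are $\e_n\to0$, $w_n\to x$ and non-constant $J_g$-holomorphic strips between $\e_nL$ and $T^*_{w_n}S$ of area $O(\e_n)$. For exact $L$ the area bound is automatic. The remaining terms are recalled in Section \ref{sec:setup}.

\begin{theo}[Floer-theoretic characterization]\label{thm:main}
Let $L\subset T^*S$ be a Betti Lagrangian, exact or not, let $\W$ be a compatible spectral network, and let $x\in S$.
\begin{itemize}
\item[(i)] If there is a possibly broken strip at $x$ in the adiabatic limit, then $x\in\W$. Along a subsequence, each component converges to a $\dfs$-tree $\Gamma\subset\W$ rooted at $x$, and its boundary represents the soliton class of $\Gamma$. If $x$ is a branch point, $\Gamma$ degenerates to $x$.
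\item[(ii)] If $x$ lies on an active wall, then there is an unbroken strip at $x$ in the adiabatic limit. More precisely, for all small $\e$, the signed count of strips in a soliton class across a wall equals the BPS index of that class, up to sign.
\end{itemize}
Thus a wall is active if and only if it supports a non-zero count of strips. If every wall is active, as for the networks that \cite{CN} associates to exact Betti Lagrangians, then $x\in\W$ if and only if there is an unbroken strip at $x$ in the adiabatic limit.
\end{theo}

On an inactive wall the theorem asserts that strips cancel, not that they are absent. This is also the sense of \cite[Theorem 2]{CN}: the non-existence result in \cite[Section 4]{CN} concerns the complement of the whole network, and in \cite[Section 5.4.2]{CN} a wall supports a disk only if the regularized moduli space is not null-cobordant. We do not need the hypothesis, made there for non-exact $L$, that $L$ is meromorphic at infinity.

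\medskip
{\bf A.} Part (i) is proven in Section \ref{sec:adiabatic}. A maximum principle bounds the length of the boundary of a strip, so this boundary is a union of a bounded number $N$ of small arcs. We map the domain conformally to a rectangle whose top and bottom are the first and last arcs. One vertical cut and one horizontal cut divide it into a rectangle, which converges to a flowline, and two disks with fewer than $N$ arcs. Induction on $N$ finishes the argument. This induction replaces the gradient estimates and the domain subdivision, and it is the main new point. The only result on holomorphic curves that we quote for Part (i) is the monotonicity lemma.

The length bound is a reverse isoperimetric inequality in the sense of Groman and Solomon \cite{GS}. Its proof adapts Duval's use of the distance function \cite{Duv}; a truncated inequality also appears in \cite[Appendix A.2]{CN}. The use of the imaginary part of the action at a branch point is taken from \cite[Section 4.2]{CN}; compare \cite{SV}.

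\medskip
{\bf B.} Part (ii) is proven in Section \ref{sec:floer}. The strategy is that of \cite{Nho,CN}: continuation maps are flat, and flatness determines the BPS indices \cite[Section 5.6]{GMN}. We simplify it by working in a fixed compact set and only with paths that are very short relative to $\e$, in the manner of local Floer theory \cite{Flo,Che}. The a priori bounds then follow from Part (i) and Gromov compactness, whether or not $L$ is exact. No orientation has to be computed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Betti Lagrangians and spectral networks}\label{sec:setup}

This section fixes the definitions. Betti Lagrangians are discussed in Section \ref{ssec:betti}, trees and networks in Section \ref{ssec:trees}, and BPS indices in Section \ref{ssec:bps}.

\subsection{Betti Lagrangians}\label{ssec:betti}
Let $(S,g)$ be a complete oriented surface of finite type, with complex structure $I$. We identify $T^*S$ with $TS$, write its points as $(z,p)$, and set $\la=\langle p,dz\rangle$ and $\omega=d\la$. A Betti Lagrangian is an embedded Lagrangian $L\subset T^*S$ whose projection $\pi:L\to S$ is a finite simple branched cover with finite branch set $\B$. Away from $\B$, its sheets are locally the graphs of gradients $\nabla f_i$. From the definitions in \cite[Sections 2.3 and 3.1.1]{CN} we retain only two properties.
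\begin{itemize}
\item[(L1)] Outside any neighborhood of $\B$, the gaps $|\nabla f_i-\nabla f_j|$, $i\ne j$, have a positive lower bound.
\item[(L2)] Each $b\in\B$ has a holomorphic coordinate $\xi$ in which the two ramified sheets are the real parts of $(c(\xi)\pm\xi^{1/2})\,d\xi$, with $c$ holomorphic.
\end{itemize}

A \emph{class} is a homotopy class $\gamma$ of paths in $L$ with fixed ends, and its \emph{action} is $A(\gamma)=\int_\gamma\la$. The class of a constant path is \emph{trivial}. Paths in $\e L$ are regarded as paths in $L$ by rescaling. A path whose ends project close to $x$ defines a \emph{class at $x$}, by sliding its ends into $\pi^{-1}(x)$. This makes sense for $x\in\B$ too.

\subsection{$\dfs$-trees and spectral networks}\label{ssec:trees}
An $(ij)$-flowline is an integral curve of $\nabla(f_j-f_i)$ in $S\setminus\B$. Near $b\in\B$, the three rays on which $\xi^{3/2}$ is real are flowlines of the ramified sheets. They are the \emph{initial rays}, and we label each so that it flows away from $b$.

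\begin{definition}\label{def:tree}
A \emph{$\dfs$-tree}, or tree for short, has a root $x\in S\setminus\B$, a label $(ij)$ with $i\ne j$, and a \emph{soliton class} at $x$ which goes from sheet $i$ to sheet $j$. Trees are generated by three operations.
\begin{itemize}
\item[(a)] A segment from $b$ to $x$ on an initial $(ij)$-ray is a tree. Its class is the lift of the segment which passes through the ramification point.
\item[(b)] A tree with label $(ij)$ can be extended from its root along an $(ij)$-flowline. Its class is extended by the two lifts of this flowline.
\item[(c)] Two trees with the same root and labels $(ij)$ and $(jk)$, $i\neq k$, can be joined into a tree with label $(ik)$. Their classes are concatenated.
\end{itemize}
\end{definition}

The action of a tree is that of its class. It is positive, it increases under (b), and it adds under (c). Let $\W(E)$ be the union of $\B$ and of all trees of action at most $E$.

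A compatible spectral network is defined in \cite[Section 3.2]{CN} as an increasing union of finite graphs. One starts from the initial rays and adds an $(ik)$-wall wherever an $(ij)$-wall crosses a $(jk)$-wall, so that $\W=\bigcup_E\W(E)$. The definition requires $\W$ to be gapped, which places each $\W(E)$ in a finite stage, and it lists the permitted vertices. These requirements give the following properties for every $E$, where only trees of action at most $E$ are considered. We use nothing else about $\W$.
\begin{itemize}
\item[(W1)] $\W(E)$ is a compact finite graph whose edges are flowlines. Each point is the root of finitely many trees, and the trees rooted on an edge have the label of that edge.
\item[(W2)] The only trees rooted near a branch point are the initial segments.
\item[(W3)] At any other vertex, the trees have either at most two labels, which are not composable, or labels among $(ij),(jk),(ik)$ with $i,j,k$ distinct. Flowlines with different labels are transverse there.
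\end{itemize}
In particular, two trees with the same root never have opposite labels $(ij)$ and $(ji)$.

\subsection{BPS indices}\label{ssec:bps}
We work with integer combinations of classes. The product is concatenation, or zero when that is undefined, and $1$ is the sum of the trivial classes over the base point. Let $\sigma$ be a $\pm1$-valued function on paths in $L^\circ=\pi^{-1}(S\setminus\B)$ which is multiplicative and homotopy invariant in $L^\circ$. It is a \emph{sign rule} if it is $-1$ on small loops around the ramification points and $+1$ on small loops around the other points of $\pi^{-1}(\B)$. For a path $\alpha$ in $S\setminus\B$ with lifts $\alpha^i$, set
\[P(\alpha)=\sum_i\sigma(\alpha^i)\,\alpha^i.\]

Fix $E$ and put $\W'=\W(E+2)$. A \emph{small disk} is a closed disk $D$ around a point $x_0\in\W'$ such that:
\begin{itemize}
\item $D$ meets $\W'$ only in arcs of edges ending at $x_0$, and it contains no other vertex;
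\item each component of $\pi^{-1}(D)$ is a disk with one point over $x_0$, and paths in it have $|A|<1/4$.
\end{itemize}
For a path $\gamma$ with ends over $D$, let $a(\gamma)$ be the action of its class at $x_0$. Then $a$ is additive and $|a-A|<1/2$. A tree of action at most $E+2$ rooted in $D$ has $a\ge0$, because its root can be moved along the flow to $x_0$. Over $D$ we compute with classes that have $a\geq0$, and $\equiv$ denotes equality modulo classes with $a>E+1$.

Suppose that integers $m(x,\gamma)$ are attached to the soliton classes at each point $x$ where $\alpha$ crosses an edge of $\W'$. Let $\Phi_m(\alpha)$ be the ordered product of the elements $P(\alpha')$, for the segments $\alpha'$ between crossings, and of the elements
\[1\pm\sum_\gamma m(x,\gamma)\,\gamma\]
at the crossings, with the sign given by the direction of crossing. The sum has square zero, since its terms have the same label.

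\begin{lemma}[Wall-crossing]\label{lem:wcf}
Let $\alpha$ be a simple loop around $x_0$ in a small disk, crossing each arc of $\W'$ once. Then $\Phi_m(\alpha)\equiv1$ is equivalent to the following rules.
\begin{enumerate}
\item Let $x_0\notin\B$, and use $P$ to transport the sums $\sum m\gamma$ to $x_0$. For each label the outgoing sum is $\equiv$ to the incoming one, except that if $X,Y,Z$ are the incoming sums with labels $(ij),(jk),(ik)$, then the outgoing $(ik)$-sum is $Z\pm XY$. The sign depends only on the cyclic order of the edges.
\item Let $x_0\in\B$. Then $\sigma$ satisfies the conditions of a sign rule over $x_0$, and the coefficients on the three initial rays are signs determined by $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), if no two labels are composable then all products vanish and the claim is clear. Otherwise let $X',Y',Z'$ be the outgoing sums, with zero for a missing edge. The $(ik)$-gradient is the sum of the other two, so it lies between them. The equation becomes
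\[(1+X')(1+Z')(1+Y')\equiv(1+Y)(1+Z)(1+X),\]
or the same with both products reversed. Only an $(ij)$-term times a $(jk)$-term can be non-zero, and the rule follows by expanding.

For (2), the equation on an unramified sheet says that $\sigma=+1$ on the lifted loop. On the ramified component, which is simply connected, classes behave as $2\times2$ matrix units. Slit the disk between two rays. The labels of the rays then alternate, and the equation reads
\[\begin{pmatrix}1&m_1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\m_2&1\end{pmatrix}\begin{pmatrix}1&m_3\\0&1\end{pmatrix}
=\begin{pmatrix}1+m_1m_2&m_1+m_3+m_1m_2m_3\\m_2&1+m_2m_3\end{pmatrix}
=\begin{pmatrix}0&s'\\s&0\end{pmatrix}.\]
Here $s,s'=\pm1$, and $ss'$ is the value of $\sigma$ on a loop around the ramification point. This is equivalent to $m_2=s$ and $m_1=m_3=s'=-s$.
\end{proof}

For a sign rule $\sigma$, these rules determine a coefficient $\mu(x,\gamma)$ for each soliton class of action at most $E$, by induction along the finite graph $\W'$ in order of increasing action. This coefficient is the \emph{BPS index} of \cite[Section 5.6]{GMN} and \cite[Section 3.5]{CN}. A wall is \emph{active} if it carries a class with $\mu\ne0$.

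\begin{remark}\label{rem:signs}
(1) In \cite{GMN,CN} signs are recorded by lifting paths to the unit tangent bundle. Spin structures on $S$ and $L$ convert this into a sign rule \cite[Appendix A.3]{CN}. The choice is immaterial. The ratio $\chi$ of two sign rules is homotopy invariant in all of $L$, so $\gamma\mapsto\chi(\gamma)\gamma$ is a ring automorphism carrying one $P$ to the other. Hence $|\mu|$ does not depend on $\sigma$.

(2) A network is \emph{creative} if no $(ik)$-wall enters a crossing of an $(ij)$-wall and a $(jk)$-wall. Each edge then carries exactly one soliton class, with $\mu=\pm1$. The networks built in \cite{CN} for exact $L$ are creative.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Adiabatic convergence for $\dfs$-trees}\label{sec:adiabatic}

This section proves Theorem \ref{thm:main}.(i). A \emph{strip over $w$} is a $J_g$-holomorphic map $u:\R\times[0,1]\to T^*S$ of finite area, with $u(s,0)\in\e L$ and $u(s,1)\in T^*_wS$, which converges to intersection points at both ends. Its class $\gamma$ is that of $u(\cdot,0)$, and $\area(u)=\e A(\gamma)$. The precise result is as follows.

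\begin{theorem}[Strips converge to trees]\label{thm:adiabatic}
Let $\e_n\to0$, and let $u_n=(z_n,p_n)$ be non-constant $J_g$-holomorphic curves of area at most $\e_nE$.
\begin{enumerate}
\item Suppose that $u_n$ is a strip over $w_n\to x$ with boundary on $\e_nL$. Then $x\in\W(E)$ and $|p_n|=O(\e_n)$. If $x\notin\B$, then along a subsequence the class of $u_n$ at $x$ is the soliton class of a tree $\Gamma$ of action at most $E$, and the image of $z_n$ converges to $\Gamma$. If $x\in\B$, then along a subsequence the class at $x$ is trivial and the image converges to $x$.
\item The $u_n$ cannot be disks with boundary on $\e_nL$ having boundary points whose projections converge to a point $x\in S$.
\end{enumerate}
\end{theorem}

Convergence of sets is in the Hausdorff sense. We bound the boundary length in Section \ref{ssec:length}, treat rectangles in Section \ref{ssec:rect}, and carry out the induction in Section \ref{ssec:caps}.

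\subsection{The length of the boundary}\label{ssec:length}
In conformal coordinates $s+it$, a map $u=(z,p)$ is $J_g$-holomorphic when
\begin{equation}\label{eq:CR}
z_s=-\nabla_tp,\qquad z_t=\nabla_sp.
\end{equation}
Write $\Delta=\nabla_s\nabla_s+\nabla_t\nabla_t$ and $\la^I=\langle p,I\,dz\rangle$. The connection is torsion-free and $I$ is parallel, so \eqref{eq:CR} gives
\begin{equation}\label{eq:basic}
\area(u)=\int u^*d\la=\int|dz|^2,\qquad u^*d\la^I=0,\qquad\Delta p=0,\qquad|\Delta z|\le C|p|\,|dz|^2.
\end{equation}
In the last bound, $C$ is a local bound for the curvature. A \emph{domain} will be a closed disk with piecewise smooth boundary.

\begin{lemma}[Boundary length]\label{lem:length}
There is a universal constant $C_0$ with the following property. Let $\beta:S\to[0,1]$ be smooth with compact support in $S\setminus\B$, and let the gaps between sheets be at least $\rho$ over $\supp\beta$. Let $u$ be $J_g$-holomorphic on a domain $\Omega$ whose boundary points over $\supp\beta$ lie inside smooth arcs mapped to $\e L$. Then, for $\e<\e_0(\beta,\rho)$,
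\[\int_{\dd\Omega}\beta(z)\,|dz|\le\frac{C_0}{\e\rho}\,\area(u).\]
\end{lemma}

\begin{proof}
Constants $C$ may depend on $\beta$ and $\rho$, while $C_1,C_2$ are universal. Put $r=\e\rho$. Over $\supp\beta$, at points within fiberwise distance $r/2$ of a sheet of $\e L$, that sheet is unique, and we set $v=p-\e\nabla f_i(z)$. There $|p|\le C\e$, so \eqref{eq:CR} and \eqref{eq:basic} give
\[|\nabla v|\le(1+C\e)|dz|,\qquad|\Delta v|\le C\e|dz|^2.\]
Fix a smooth $\chi\ge0$ with $\chi(\tau)=\tau$ for $\tau\le1/8$ and $\chi(\tau)=0$ for $\tau\ge1/4$. Let $h=r\chi(|v|/r)$, extended by zero, and $H=\beta(z)h$. Where $v\ne0$,
\[-|\Delta v|\le\Delta|v|\le|\Delta v|+|\nabla v|^2/|v|.\]
We use the lower bound where $|v|\le r/8$ and both bounds elsewhere, and find $\Delta h\ge-C_1|dz|^2/r$ for small $\e$. The terms of $\Delta H$ in which $\beta$ is differentiated are bounded by $C|dz|^2$. Hence, for small $\e$,
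\[\Delta H\ge-G\quad\text{on }\{H>0\},\qquad G:=C_2|dz|^2/r.\]

Solve $-\Delta\Psi=G$ with $\Psi|_{\dd\Omega}=0$. Since $\Psi\ge0$ and $H|_{\dd\Omega}=0$, the maximum principle on $\{H>0\}$ gives $H\le\Psi$. Let $\tau$ and $\nu$ be the tangent and the inward normal of $\dd\Omega$. On the arcs mapped to $\e L$, \eqref{eq:CR} gives $|\nabla_\nu p|=|z_\tau|$ and $|z_\nu|=|\nabla_\tau p|\le C\e|z_\tau|$. Therefore
\[\dd_\nu\Psi\ge\dd_\nu H=\beta|\nabla_\nu v|\ge\tfrac12\beta|z_\tau|.\]
The result follows from $\int_{\dd\Omega}\dd_\nu\Psi=\int_\Omega G=C_2\area(u)/r$.
\end{proof}

For the rest of the section, $u_n$ is a sequence of strips or disks as in Theorem \ref{thm:adiabatic}, and we pass to subsequences freely. A \emph{cut converging to $y$} is a sequence of arcs in the source of $u_n$ whose images under $z_n$ converge to $y$ and have lengths tending to zero.

We recall the monotonicity lemma \cite[Proposition 4.3.1]{Sik}. For a compact subset of $T^*S$ there are $c,r_0>0$ such that a non-constant compact connected $J_g$-curve through a point $q$ of that subset, with boundary outside the ball $B(q,r)$, $r\le r_0$, has area at least $cr^2$.

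\begin{lemma}[A priori bounds]\label{lem:apriori}
Let $\Omega_n$ be domains in the source of $u_n$.
\begin{enumerate}
\item The images of $z_n$ lie in a fixed compact set $K$, and $|p_n|\le C\e_n$.
\item $z_n(\Omega_n)$ lies within distance $o(1)$ of $z_n(\dd\Omega_n)$.
\item Suppose that $\dd\Omega_n$ consists of arcs on $\e_nL$ and of one or two cuts converging to the same point $y$. If $\area(u_n|_{\Omega_n})=o(\e_n)$, then $z_n(\Omega_n)\to y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix small disks around the points of $\B\cup\{x\}$. Let $\beta$ be $1$ on $B(x,R)$ minus these disks, and $0$ on the disks of half the size. By (L1), the gap $\rho$ is independent of $R$. Lemma \ref{lem:length} applies to the disks $u_n$ and to long truncations of the strips $u_n$. It bounds the boundary length over $\{\beta=1\}$ by $C_0E/\rho$ for large $n$. If $R$ exceeds this number by more than the sum of the diameters of the small disks, the projected boundary cannot leave $B(x,R)$.

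Thus $|p_n|\le C\e_n$ on the boundary on $\e_nL$. By \eqref{eq:basic}, $|p_n|^2$ is subharmonic. Its normal derivative vanishes on the fiber boundary, because there $\nabla_tp_n=-(z_n)_s=0$. So $|p_n|\le C\e_n$ everywhere, by reflection and the maximum principle.

Suppose that a connected piece of $u_n$, whose boundary lies in a fixed compact set, contains a point at distance at least $r$ from the image of that boundary. It then contains a point at distance exactly $\min(r,r_0)$, and monotonicity bounds its area from below. Since the areas tend to zero, this proves (1) and then (2).

For (3), take $\beta=1$ on a small annulus around $y$, with $y\notin\supp\beta$. By Lemma \ref{lem:length}, the length of the boundary over this annulus tends to zero. So the boundary cannot cross it, and $z_n(\dd\Omega_n)\to y$. Now apply (2).
\end{proof}

By (1), the integrals of $\la$ and $\la^I$ along a cut are $o(\e_n)$.

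\subsection{Rectangles converge to flowlines}\label{ssec:rect}
Let $R=[0,T]\times[0,1]$ be a conformal model of a domain. By Cauchy--Schwarz,
\begin{equation}\label{eq:fubini}
\int_0^T\Big(\int_0^1|z_t|\,dt\Big)^2ds\le\area(u|_R),\qquad
\int_0^1\Big(\int_0^T|z_s|\,ds\Big)^2dt\le T\area(u|_R).
\end{equation}
This is the classical length--area principle. Our areas are $O(\e_n)$, so any unit interval of values of $s$ contains a vertical cut. If $T$ is bounded, there is also a horizontal cut.

\begin{lemma}[Flowlines]\label{lem:flow}
Let $V$ be a normal coordinate ball disjoint from $\B$. Let $\Omega_n$ be conformal to $[0,T_n]\times[0,1]$, with left and right sides cuts converging to $y$ and $y'$. Suppose that the top and bottom lie on sheets $i\ne k$ of $\e_nL$, over a fixed compact subset of $V$. Then a subsequence of $z_n(\Omega_n)$ converges to an $(ik)$-flowline from $y$ to $y'$, which may be a point.
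\end{lemma}

\begin{proof}
We drop the index $n$. By Lemma \ref{lem:apriori}.(2), $z(\Omega)$ lies in a fixed smaller ball, and we use the coordinates of $V$. The two sheets are at distance at least $c\e$, so the image under $u$ of each vertical segment has at least this length. Hence $c'\e^2T\le\area(u)\le\e E$, that is, $T=O(1/\e)$.

Put $\bar z(s)=\int_0^1z(s,t)\,dt$ and $\ell(s)=\int_0^1|z_t(s,t)|\,dt$, so that $|z(s,t)-\bar z(s)|\le C\ell(s)$. In coordinates, $\nabla_tp=p_t+O(|p||z_t|)$. Integrating the first equation of \eqref{eq:CR} in $t$ gives
\[\bar z'(s)=p(s,0)-p(s,1)+O(\e\ell(s))=\e\nabla(f_k-f_i)(\bar z(s))+O(\e\ell(s)).\]
By \eqref{eq:fubini}, the total error is $O\big(\e\sqrt{T\area(u)}\big)=O(\e)$. Take a subsequence along which $\e T$ converges. By Gr\"onwall's inequality, $\tau\mapsto\bar z(\tau/\e)$ converges uniformly to an $(ik)$-flowline from $y$ to $y'$.

It remains to see that $z$ is uniformly close to $\bar z$. Any sequence of points lies in subrectangles of width at most $4$ whose vertical sides are cuts, by \eqref{eq:fubini}. On such a subrectangle $\bar z$ varies by $O(\e)$, so both cuts subconverge to one point. The form $\la$ is exact on each sheet over $V$, so by Stokes' theorem the area of the subrectangle is $o(\e)$. By Lemma \ref{lem:apriori}.(3), its projection converges to that point.
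\end{proof}

\subsection{The cutting induction}\label{ssec:caps}
A \emph{cap at $y$} is a sequence of domains $\Omega_n$ whose boundary consists of an arc $\gamma_n$ on $\e_nL$ and a cut converging to $y$. We orient $\gamma_n$ as part of $\dd\Omega_n$. By Stokes' theorem,
\begin{equation}\label{eq:stokes}
\int_{\gamma_n}\la=\e_n^{-1}\area(u_n|_{\Omega_n})+o(1),\qquad\int_{\gamma_n}\la^I=o(1),
\end{equation}
where $\gamma_n$ is regarded as a path in $L$.

\begin{proposition}[Caps converge to trees]\label{prop:caps}
Every cap at $y$ has a subsequence for which one of the following holds.
\begin{itemize}
\item[(T)] The class of $\gamma_n$ at $y$ is trivial, and $z_n(\Omega_n)\to y$.
\item[(S)] The class of $\gamma_n$ at $y$ is the soliton class of a tree $\Gamma$ of action at most $E$, and $z_n(\Omega_n)\to\Gamma$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume that the ends of $\gamma_n$ converge in $L$, and that $z_n(\Omega_n)$ converges to a compact connected set $X$. By \eqref{eq:stokes}, a tree with the class of $\gamma_n$ has action at most $E$. If the class is trivial, the area is $o(\e_n)$, and (T) holds by Lemma \ref{lem:apriori}.(3).

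Write $U_b(r)=\{|\xi|\le r\}$ and $U(r)=\bigcup_bU_b(r)$. Fix $\delta$ so small that the disks $U_b(4\delta)$ are disjoint and (L2) and (W2) hold on them. We prove the proposition with the convergence in (S) weakened to
\begin{equation}\label{eq:weak}
X\setminus U(3\delta)=\Gamma\setminus U(3\delta).
\end{equation}
This suffices. There are finitely many possible trees by (W1), so one of them satisfies \eqref{eq:weak} for arbitrarily small $\delta$. Since $X$ and $\Gamma$ are compact and connected, it follows that $X=\Gamma$.

\medskip\noindent{\it Step 1: caps near a branch point.}
Suppose that the projections of $\gamma_n$ accumulate only in $U_b(3\delta)$. Then $X\subset U_b(3\delta)$ by Lemma \ref{lem:apriori}.(2). Each $\gamma_n$ lies in a simply connected component of $\pi^{-1}(U_b(4\delta))$, so its class at $y$ is trivial unless its ends converge to distinct points of the ramified component. In that case, $\la-i\la^I$ is the holomorphic Liouville form, and (L2) gives
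\[\int_{\gamma_n}(\la-i\la^I)\longrightarrow\pm\tfrac43\,\xi(y)^{3/2}\ne0.\]
By \eqref{eq:stokes}, this limit is real and positive. So $y$ lies on an initial ray, and $\gamma_n$ has the class of the initial segment $\Gamma$ ending at $y$. Both sides of \eqref{eq:weak} are empty.

\medskip\noindent{\it Step 2: subdividing the boundary.}
Choose $\eta>0$ so small that the $2\eta$-neighborhood of $U(\delta)$ lies in $U(2\delta)$, and that the $4\eta$-balls around points of $K\setminus U(\delta)$ are normal coordinate balls disjoint from $\B$. Call an arc \emph{short} if its projection has diameter at most $\eta$. Lemma \ref{lem:length} bounds the length of the projection of $\gamma_n$ outside any fixed neighborhood of the finite set $\B\cup\{y\}$. If this neighborhood is small enough, an arc of diameter $\eta$ has length at least $\eta/2$ outside it. So $\gamma_n$ is a union of consecutive short arcs $I_1,\dots,I_N$, with $N$ independent of $n$.

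We argue by induction on $N$, for all caps at once. If $N\le2$, then $\gamma_n$ projects within $\eta+o(1)$ of $y$. For $y\in U(\delta)$, Step 1 applies. For $y\notin U(\delta)$, the arc lies on a single sheet and its class is trivial.

\medskip\noindent{\it Step 3: two cuts.}
Let $N\ge3$. By the Riemann mapping theorem, we can identify $\Omega_n$ with a rectangle $[0,T_n]\times[0,1]$ so that the top is $I_1$, the left side is $I_2\cup\dots\cup I_{N-1}$, the bottom is $I_N$, and the right side is the cut.

If $T_n\le2$, put $s_n=T_n$. Otherwise, use \eqref{eq:fubini} to choose $s_n\in(1,2)$ such that $\{s_n\}\times[0,1]$ is a cut. Since $s_n\le2$, we can use \eqref{eq:fubini} again to choose a generic $t_n\in(0,1)$ such that $[0,s_n]\times\{t_n\}$ is a cut. The two cuts meet, so they subconverge to one point $y_1$, at distance at most $\eta$ from $y$. They divide $\Omega_n$ as follows:
\begin{center}
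\setlength{\unitlength}{1pt}
\begin{picture}(340,92)(-70,-16)
\put(0,0){\framebox(240,60){}}
\put(60,0){\line(0,1){60}}
\put(0,30){\line(1,0){60}}
\put(23,41){$\Omega_n'$}\put(23,11){$\Omega_n''$}\put(143,26){$R_n$}
\put(115,65){$I_1$}\put(115,-14){$I_N$}\put(55,-12){$s_n$}
\put(-70,26){$I_2,\dots,I_{N-1}$}\put(246,26){cut}
\end{picture}
\end{center}
The rectangle $R_n$ is absent if $s_n=T_n$. The domains $\Omega_n'$ and $\Omega_n''$ are caps at $y_1$, with arcs $\gamma_n'$ and $\gamma_n''$. The first arc misses $I_N$ and the second misses $I_1$, so each is a union of at most $N-1$ short arcs. By induction, each of these caps is of type (T), or of type (S) in the sense of \eqref{eq:weak}.

Suppose that $y\in U_b(\delta)$. Then $y_1\in U_b(2\delta)$, and by (W2) a tree rooted at $y_1$ is an initial segment. By \eqref{eq:weak} and connectedness, the limits of $z_n(\Omega_n')$ and $z_n(\Omega_n'')$ lie in $U_b(3\delta)$. The rest of $\gamma_n$ is contained in $I_1\cup I_N$, which projects into $U_b(2\delta)$. So Step 1 applies to $\Omega_n$.

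Suppose that $y\notin U(\delta)$. Then $I_1$ and $I_N$ lie on sheets $i$ and $k$ over $B(y,2\eta)$, and $\gamma_n$ is obtained from $\gamma_n'\gamma_n''$ by adding the top and bottom of $R_n$. If both smaller caps are of type (T), the class of $\gamma_n$ is trivial. Otherwise $\gamma_n'\gamma_n''$ has the class of a tree rooted at $y_1$. This is either the tree of the one cap of type (S), or the join of the two trees, whose labels are composable and, by (W3), not opposite. In particular $i\ne k$. By Lemma \ref{lem:flow}, $z_n(R_n)$ converges to an $(ik)$-flowline from $y_1$ to $y$. Extending the tree along this flowline gives a tree $\Gamma$ with the class of $\gamma_n$. Finally, \eqref{eq:weak} holds because $X$ is the union of the limits of the three pieces.
\end{proof}

\subsection{Proof of Theorem \ref{thm:adiabatic}}
For (1), truncate each strip along two vertical segments. By \eqref{eq:fubini}, we can choose them so far out that their projections have length at most $1/n$ and the discarded ends have images of diameter at most $1/n$. Together with the fiber boundary, on which $z_n$ is constant, these segments form a cut converging to $x$. This gives a cap at $x$, and Proposition \ref{prop:caps} applies. If $x\in\B$ we are in case (T), since no tree is rooted at $x$. If $x\notin\B$, case (T) would make the class of $u_n$ trivial and its area zero, so we are in case (S).

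For (2), declare a very short boundary arc at the given point to be the cut, so that the two ends of $\gamma_n$ converge to the same point of $L$. This excludes (S). So the boundary of $u_n$ is contractible in $L$ and its area is zero, a contradiction.\qed

\medskip
Theorem \ref{thm:main}.(i) follows by applying (1) to each component of a broken strip. By (2), there are no disk bubbles.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Continuation strips and BPS indices}\label{sec:floer}

This section proves Theorem \ref{thm:main}.(ii). Fix $E$ and $\W'=\W(E+2)$. In Section \ref{ssec:short} we count continuation strips along very short paths. In Section \ref{ssec:transport} we assemble these counts into a parallel transport $T$. The \emph{signed count of strips} in a class $\gamma$ across a path $\alpha$ is, by definition, the coefficient of $\gamma$ in $T(\alpha)$, after moving the ends of $\gamma$ along $\alpha$ to those of the path. The result is as follows.

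\begin{theorem}[Strips are counted by BPS indices]\label{thm:count}
Let $x$ be an interior point of an edge of $\W'$, let $\gamma$ be a soliton class at $x$ with $A(\gamma)\le E$, and let $\alpha$ be a sufficiently short transversal through $x$. For all small $\e$, the signed count of strips in the class $\gamma$ across $\alpha$ is $\pm\mu(x,\gamma)$. If it is non-zero, there is a $J_g$-holomorphic strip in the class $\gamma$ over a point of $\alpha$.
\end{theorem}

Let $K\subset S$ now be a compact subsurface which is a deformation retract of $S$ and contains $\W'$ in its interior. Let $O\subset\{|p|<1\}$ be a relatively compact open neighborhood of the zero section over $K$. A \emph{low strip} is a non-constant strip over a point of $K$ with area at most $\e(E+2)$. Theorem \ref{thm:adiabatic} and compactness of $K$ give the following for small $\e$.
\begin{itemize}
\item[(a)] All low strips lie in $O$, and $\overline O$ contains no non-constant $J_g$-disk on $\e L$ of area at most $\e(E+2)$.
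\item[(b)] Over a given compact set disjoint from $\W'$ there is no low strip. Over a given short transversal to an edge, each low strip has one of the soliton classes of that edge.
\item[(c)] Over a given small disk, each low strip has $a\ge0$.
\end{itemize}
We will use (b) and (c) for finitely many sets, so one bound on $\e$ serves throughout. From now on $\e$ is fixed.

\subsection{Continuation along short paths}\label{ssec:short}
Let $\alpha:\R\to K$ be a smooth path which is constant near $\pm\infty$, with ends outside $\B$. Let $J=J_{s,t}$ be a family of $\omega$-compatible almost complex structures, independent of $s$ near $\pm\infty$. A \emph{continuation strip} is a finite energy solution $u:\R\times[0,1]\to O$ of
\begin{equation}\label{eq:cont}
u_s+J_{s,t}u_t=0,\qquad u(s,0)\in\e L,\qquad u(s,1)\in T^*_{\alpha(s)}S.
\end{equation}
If $\gamma$ is the class of $u(\cdot,0)$, then Stokes' theorem and $|p|\le1$ give
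\begin{equation}\label{eq:energy}
|\area(u)-\e A(\gamma)|\le\operatorname{length}(\alpha).
\end{equation}

All these solutions have index zero, as also noted in \cite{Nho,CN}. Indeed, the tangent plane to a sheet of $\e L$ is the graph of $\e\Hess f_i$, so its Lagrangian phase is $\pm\tr\arctan(\e\Hess f_i)$. This real function vanishes near the ramification points, where $f_i$ is harmonic. It therefore extends to a grading of $\e L$. The fibers have constant phase, and scaling $\e$ to zero keeps a sheet transverse to them. So all intersection points have the same degree.

We use the standard construction of continuation maps in the following form. See \cite[Sections 8, 11 and 12]{Sei} for transversality, gluing, moving boundary conditions and orientations, and \cite{Che} for the use of an area threshold in place of exactness.

\begin{fact}\label{fact:floer}
Consider solutions of \eqref{eq:cont} up to an action threshold, all of index zero. Suppose that their Gromov limits, including those arising from homotopies and gluings of the data, lie in $O$ and have no disk or sphere components. Then, for generic $J$, there are finitely many solutions. They have signs, determined by spin structures on $L$ and $S$ and by generators of the orientation lines of the intersection points. Below the threshold, the signed counts $n(\alpha,\gamma)$ satisfy:
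\begin{itemize}
\item[(F1)] $n(\alpha,\gamma)$ is invariant under homotopies of $(\alpha,J)$ that fix the data at $\pm\infty$;
\item[(F2)] $n(\alpha_1\alpha_2,\gamma)=\sum_{\gamma_1\gamma_2=\gamma}n(\alpha_1,\gamma_1)\,n(\alpha_2,\gamma_2)$.
\end{itemize}
\end{fact}

There are no differentials or chain homotopies in this statement, because a regular non-constant strip for $s$-independent data has positive index. The spin structures exist because $L$ and $S$ are orientable surfaces, and we fix them and the generators once and for all. A homotopy in (F1) may pass through $\B$, since transversality of the fiber is needed only at the ends. The next lemma verifies the hypothesis of Fact \ref{fact:floer}.

\begin{lemma}[Short paths]\label{lem:short}
Let $(\alpha_m,J_m)$ converge to $(y,J_g)$, with $y\in K$, uniformly with all derivatives, and let $\operatorname{length}(\alpha_m)\to0$. Let $u_m$ be solutions of \eqref{eq:cont} in $\overline O$ with action at most $E+2$. Then a subsequence converges to a constant or to a broken chain of low strips over $y$. In particular, the limit lies in $O$ and has no disks or spheres.
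\end{lemma}

\begin{proof}
By \eqref{eq:energy}, the areas are at most $\e(E+2)+o(1)$. By Gromov compactness in $\overline O$, a subsequence converges to a configuration of $J_g$-holomorphic strips over $y$, disks and spheres. This also holds for $y\in\B$: the set $T_y^*S\cap\e L$ is still finite, so a long neck of small area stays near a single intersection point. There are no spheres, and no disks on the fiber, by exactness. The rest is (a).
\end{proof}

The same argument applies to sequences of broken solutions and of disk bubbles for $J_m$. Since $K$ is compact, Fact \ref{fact:floer} therefore holds with threshold $E+2$ for all data that are sufficiently close to constant data $(y,J_g)$. We call such data \emph{tiny}. By \eqref{eq:energy}, tiny solutions have action at least $-1/4$, so (F2) is valid for $A(\gamma)\le E+3/2$.

\subsection{Parallel transport}\label{ssec:transport}
Let $D\subset K$ be a small disk. By Lemma \ref{lem:short} and (c), tiny paths in $D$ have solutions only in classes with $a\geq0$. Let $\alpha$ be any path in $D$ with ends off $\B$ and no low strips over its ends. Subdivide it into tiny paths $\alpha_1,\dots,\alpha_r$, at points outside $\B$. Use $J_g$ at the two ends, where it is regular, and generic data elsewhere. Define
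\[T(\alpha)\equiv\prod_{l=1}^r\Big(\sum_\gamma n(\alpha_l,\gamma)\,\gamma\Big).\]
By (F1) and (F2), this does not depend on the choices, and it is multiplicative. Any homotopy in $D$ can be cut into tiny pieces, so $T(\alpha)$ depends only on the homotopy class of $\alpha$ in $D$. For a constant path the only solutions are the constant strips. Hence
\begin{equation}\label{eq:flat}
T(\alpha)\equiv1\qquad\text{for every loop $\alpha$ in $D$, even if $D$ contains a branch point.}
\end{equation}
The coefficient of a class of action at most $E$ does not depend on the disk $D\supset\alpha$, since the truncation discards none of its factors.

\begin{lemma}[Shape of the transport]\label{lem:shape}
There is a multiplicative, homotopy invariant sign $\sigma$ on paths in $L^\circ$ over $K$ with the following property. If $\alpha$ avoids $\B$, then every class occurring in $T(\alpha)-P(\alpha)$ is a concatenation of lifts of pieces of $\alpha$ and of the classes of one or more low strips over points of $\alpha$.
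\end{lemma}

\begin{proof}
Let $y\in K\setminus\B$. The constant strips over $y$ are regular. By the implicit function theorem, for data close to $(y,J_g)$ each of them deforms to a unique nearby solution, whose class is a lift of the path. Let $\sigma$ be the sign of this solution. By Lemma \ref{lem:short}, every other solution has the class at $y$ of a non-empty chain of low strips over $y$, and this class has positive action. So these other solutions do not contribute to the lifts in (F1) and (F2). Hence $\sigma$ is multiplicative and homotopy invariant near $y$, and it extends to all paths by subdivision. The statement on $T(\alpha)$ follows by taking a sufficiently fine subdivision of the compact path $\alpha$, with data sufficiently close to $J_g$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:count}}
Choose finitely many short transversals to the edges of $\W'$, including $\alpha$, which cut a thin neighborhood of $\W'$ into cells. We require each cell to lie in a small disk centered in that cell. Take $\e$ so small that (a), (b) and (c) hold for these transversals, the other sides of the cells, and these disks.

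Consider one of the transversals, crossing an edge positively at a point $y$, and let $\alpha^\mp$ be its two halves. By (b), the low strips over it have soliton classes at $y$. These all have the same label, so no two of them can be concatenated. By Lemma \ref{lem:shape}, the transport along the transversal is
\[P(\alpha^-)\Big(1+\sum_{\gamma'} m(y,\gamma')\,\gamma'\Big)P(\alpha^+),\]
for some integers $m(y,\gamma')$, indexed by the soliton classes at $y$. Moreover, $m(y,\gamma')\ne0$ only if a low strip in the class $\gamma'$ exists over a point of the transversal. Along the other sides of the cells, $T=P$.

So the transport around the boundary of a cell is $\Phi_m$, and it is $\equiv1$ by \eqref{eq:flat}. By Lemma \ref{lem:wcf}.(2), $\sigma$ is a sign rule over $K$, and it extends over $S$ because $K$ is a deformation retract. By Lemma \ref{lem:wcf}, the integers $m$ obey the rules that define the BPS index for $\sigma$. Thus they equal this index for classes of action at most $E$. By Remark \ref{rem:signs}.(1), $m(x,\gamma)=\pm\mu(x,\gamma)$.\qed

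\subsection{Proof of Theorem \ref{thm:main}}
Part (i) was proven in Section \ref{sec:adiabatic}, and the count in Part (ii) is Theorem \ref{thm:count}. Let $x$ lie on an active wall. Then $x$ is a limit of points $x_k$ carrying classes $\gamma_k$ with $\mu(x_k,\gamma_k)\ne0$ and $A(\gamma_k)\le E$, for some $E$. We may take the $x_k$ to be interior points of edges of $\W'$. By Theorem \ref{thm:count}, for each $k$ and all small $\e$ there is an unbroken strip of area at most $\e(E+2)$ over a point within distance $1/k$ of $x_k$. Letting $k\to\infty$ slowly as $\e\to0$ gives a strip at $x$ in the adiabatic limit, and indeed a strip for every small $\e$. The last assertions of the theorem follow from (i), (ii) and Remark \ref{rem:signs}.(2).\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{ELPS25}

\bibitem[CC26]{CC} D.~Cant and D.~Chen, \emph{Adiabatic compactness for holomorphic curves with boundary on nearby Lagrangians}, Kyoto J. Math. \textbf{66} (2026), 281--363.

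\bibitem[CN25]{CN} R.~Casals and Y.~J.~Nho, \emph{Spectral networks and Betti Lagrangians}, arXiv:2504.08144.

\bibitem[Che98]{Che} Yu.~V.~Chekanov, \emph{Lagrangian intersections, symplectic energy, and areas of holomorphic curves}, Duke Math. J. \textbf{95} (1998), 213--226.

\bibitem[Duv16]{Duv} J.~Duval, \emph{On a result by Y.~Groman and J.~P.~Solomon}, Math. Ann. \textbf{364} (2016); arXiv:1502.04929.

\bibitem[Ekh07]{Ekh} T.~Ekholm, \emph{Morse flow trees and Legendrian contact homology in 1-jet spaces}, Geom. Topol. \textbf{11} (2007), 1083--1224.

\bibitem[ELPS25]{ELPS} T.~Ekholm, P.~Longhi, S.~Park and V.~Shende, \emph{Skein traces from curve counting}, arXiv:2510.19041.

\bibitem[Flo89]{Flo} A.~Floer, \emph{Witten's complex and infinite-dimensional Morse theory}, J. Differential Geom. \textbf{30} (1989), 207--221.

\bibitem[FO97]{FO} K.~Fukaya and Y.-G.~Oh, \emph{Zero-loop open strings in the cotangent bundle and Morse homotopy}, Asian J. Math. \textbf{1} (1997), 96--180.

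\bibitem[GMN13]{GMN} D.~Gaiotto, G.~W.~Moore and A.~Neitzke, \emph{Spectral networks}, Ann. Henri Poincar\'e \textbf{14} (2013), 1643--1731.

\bibitem[GS14]{GS} Y.~Groman and J.~P.~Solomon, \emph{A reverse isoperimetric inequality for $J$-holomorphic curves}, Geom. Funct. Anal. \textbf{24} (2014); arXiv:1210.4001.

\bibitem[HTY26]{HTY} K.~Honda, Y.~Tian and T.~Yuan, \emph{Higher-dimensional Heegaard Floer homology and spectral networks}, arXiv:2601.15923.

\bibitem[Kuw24]{Kuw} T.~Kuwagaki, \emph{On the generic existence of WKB spectral networks/Stokes graphs}, arXiv:2408.05399.

\bibitem[Li26]{Li} Y.~Li, \emph{Calibrated submanifolds, adiabatic limit, and gradient graphs}, arXiv:2608.19700.

\bibitem[Nho23]{Nho} Y.~J.~Nho, \emph{Family Floer theory, non-abelianization, and spectral networks}, arXiv:2307.04213.

\bibitem[Sei08]{Sei} P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, Z\"urich, 2008.

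\bibitem[Sik94]{Sik} J.-C.~Sikorav, \emph{Some properties of holomorphic curves in almost complex manifolds}, in: Holomorphic curves in symplectic geometry, Progr. Math. \textbf{117}, Birkh\"auser, 1994, 165--189.

\bibitem[SV19]{SV} J.~P.~Solomon and M.~Verbitsky, \emph{Locality in the Fukaya category of a hyperk\"ahler manifold}, Compos. Math. \textbf{155} (2019).

\end{thebibliography}

\end{document}
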